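\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\operatorname{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Proposition}

\begin{document}
\title{Exact Circulant Simulation of Multivariate and Improper Fractional Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar fractional Gaussian noise can be simulated exactly in $\mathcal{O}(n\log n)$ operations, because its smallest circulant embedding is always nonnegative definite. We settle the corresponding problem for multivariate noise, including improper complex-valued noise. We show that the standard embedding can fail at all large sizes, and that some noises admit no circulant embedding of size $o(n\log n)$, however the padding is chosen. We then prove that, for all admissible parameters and large $n$, an embedding of size $2n$ becomes valid once $\mathcal{O}(\log n)$ random elliptical oscillations are split off. This gives exact simulation at $\mathcal{O}(n\log n)$ cost for the whole family. The number of oscillations has the best possible order. The construction also applies to vector fractionally integrated processes.
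\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{ractional} Gaussian noise is a basic model for signals with power-law spectra. Its multivariate form \cite{didier,amblard} gives each component its own Hurst exponent, and allows the components to be correlated both in phase and in quadrature. With two components it describes a complex-valued signal, which is in general \emph{improper}, meaning that it is correlated with its own conjugate \cite{schreier}. Simulation studies of such models call for long realizations that have exactly the prescribed covariance.

The usual tool is circulant embedding \cite{davies,wood,dietrich}. The covariance sequence is continued periodically, and the periodic process is generated with a Fast Fourier Transform. The method is exact provided the continuation is nonnegative definite. For scalar fractional Gaussian noise this holds at the smallest embedding size, for every signal length and Hurst exponent \cite{dietrich,perrin,craigmile}.

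The method was extended to vector processes in \cite{chan} and applied to multivariate fractional Gaussian noise in \cite{amblard}, where a counterpart of the scalar guarantee was left open. Sufficient conditions have since been given for vector series \cite{helgason}, for improper complex series \cite{sykulski}, and for proper complex series, including fractional noise with restricted parameters \cite{coeurjolly}. To our knowledge, no existing result gives an exact method of cost $\mathcal{O}(n\log n)$ for the whole family. Superfast Toeplitz algorithms \cite{ammar} cost $\mathcal{O}(n\log^2n)$, and the general embedding bound of \cite{dembo} grows at least quadratically with $n$.

In this paper we show that the scalar guarantee does not extend, and we determine what must be added to recover it. The obstruction lies at frequencies of order $(\log n)/n$, where the Fourier grid is too coarse. We remove it by generating $\mathcal{O}(\log n)$ oscillations separately, at frequencies off the grid. We also prove a matching lower bound: with embedding size $M$ and $J$ oscillations, the product $(J+1)M$ must in general be at least of order $n\log n$.

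Several ingredients have precedents. Stein \cite{stein} combines an embedding with a random linear term to simulate fractional Brownian surfaces exactly. Low-frequency sinusoids are added to Fourier syntheses of optical turbulence in \cite{lane}, as an approximation. Alpert \cite{alpert} joins Gaussian and trapezoidal quadrature to integrate endpoint singularities. We use a rule of this hybrid type with nonnegative definite matrix weights, and absorb its error exactly into the circulant.

\section{Background}
Let $X_t\in\mathbb{R}^p$, $t\in\mathbb{Z}$, be a zero-mean stationary Gaussian process, with covariance sequence
\[
R(\tau)=\E\{X_{t+\tau}X_t^T\}=\int_0^{2\pi}e^{\ii\tau\omega}f(\omega)\,d\omega .
\]
We write $A^*$ for the conjugate transpose, $\bar A$ and $\re A$ for the entrywise conjugate and real part, and $A\succeq0$ when $A$ is Hermitian nonnegative definite.

Multivariate fractional Gaussian noise is specified by exponents $H_1,\dots,H_p\in(0,1)$ and a complex matrix $Q\succeq0$. We call all such parameters \emph{admissible}. With $g_{jk}(\xi)=Q_{jk}\xi^{-H_j-H_k-1}$, the spectral density on $(0,2\pi)$ is
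\begin{equation}
f(\omega)=4\sin^2\frac{\omega}{2}\sum_{l\ge0}\left\{g(\omega+2\pi l)+\bar g(2\pi-\omega+2\pi l)\right\}.
\label{eq:f}
\end{equation}
Let $s=H_j+H_k$, and let $\Delta^2$ be the central second difference in $\tau$. For $s\neq1$ the covariance is \cite{amblard}
\begin{equation}
R_{jk}(\tau)=\tfrac12\Delta^2\left\{(\rho_{jk}-\eta_{jk}\sgn\tau)|\tau|^{s}\right\},
\label{eq:cov}
\end{equation}
where the real numbers $\rho_{jk}$ and $\eta_{jk}$ are defined by
\begin{equation}
2\pi Q_{jk}=\Gamma(s+1)\left(\rho_{jk}\sin\frac{\pi s}{2}-\ii\eta_{jk}\cos\frac{\pi s}{2}\right).
\label{eq:Q}
\end{equation}
For $s=1$ the even part of \eqref{eq:cov} is unchanged, and the odd part has a logarithmic form that we will not need. The noise is time reversible when $Q$ is real.

For $p=2$ we put $a=(1,-\ii)^T$, so that $Z_t=a^*X_t$ is the associated complex signal. A useful example has a common exponent $H$ and
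\begin{equation}
Q=\frac14\begin{pmatrix}1&\ii\varrho\\-\ii\varrho&1\end{pmatrix},\qquad 0\le\varrho\le1.
\label{eq:rot}
\end{equation}
Before sampling, this signal weights positive and negative frequencies by $(1+\varrho)/2$ and $(1-\varrho)/2$. Thus $\varrho$ measures its preference for one direction of rotation.

A circulant embedding of size $M\ge n$ is a real $M$-periodic matrix sequence $C(\tau)=C(-\tau)^T$ that equals $R(\tau)$ for $|\tau|<n$. We call a periodic sequence \emph{valid} if
\begin{equation}
\Lambda_k=\sum_{\tau=0}^{M-1}C(\tau)e^{-\ii\tau\omega_k}\succeq0,\qquad \omega_k=\frac{2\pi k}{M},
\label{eq:lambda}
\end{equation}
for every $k$. The \emph{standard} embedding of size $2N$, where $N\ge n$, takes $C(\tau)=R(\tau)$ for $|\tau|<N$ and $C(N)=\{R(N)+R(N)^T\}/2$.

\section{Failure of the Standard Embedding}
The customary response to an invalid embedding is to increase $N$. For a self-similar process this may achieve nothing, since the first few matrices $\Lambda_k$ are asymptotically just rescaled.

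\begin{theorem}\label{P:fail}
Let $p=2$. The standard embedding is invalid for all sufficiently large $N$ in each of the following cases.

(a) $\rho_{11}=\rho_{22}=1$ and $\rho_{12}^2>4H_1H_2/(H_1+H_2)^2$. Such parameters exist, with $Q$ real and positive definite, whenever $H_1$ and $H_2$ are distinct and sufficiently small.

(b) $H_1=H_2=H>1/2$, and $Q$ is given by \eqref{eq:rot} with
\[
\varrho>\varrho_H=\frac{\int_0^\pi t^{2H-2}\cos t\,dt}{|\tan\pi H|\int_0^\pi t^{2H-2}\sin t\,dt}.
\]
Here $\varrho_H<1$ for every $H\in(1/2,1)$, and as $H\to1$ we have $\varrho_H\to\pi^{-1}\int_0^\pi t^{-1}\sin t\,dt\approx0.59$.
\end{theorem}

We prove this in Appendix~\ref{A:fail}. Case (a) shows that time reversibility does not prevent failure. Case (b) shows that failure can occur well inside the admissible range.

\section{Embedding with Elliptical Oscillations}\label{S:main}
We now enlarge the class of embeddings. For a frequency $\theta$, a vector $v\in\mathbb{C}^p$ and a standard proper complex Gaussian variable $\zeta$, the process $\sqrt2\re(\zeta ve^{\ii\theta t})$ moves on a possibly degenerate ellipse in $\mathbb{R}^p$. Its covariance sequence is $\re(vv^*e^{\ii\theta\tau})$. An \emph{$(M,J)$-embedding} is a decomposition
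\begin{equation}
R(\tau)=C(\tau)+\sum_{j=1}^J\re\left(v_jv_j^*e^{\ii\theta_j\tau}\right),\qquad|\tau|<n,
\label{eq:hybrid}
\end{equation}
in which $C$ is $M$-periodic and valid. Ordinary circulant embedding is the case $J=0$.

Our construction uses two properties of the spectral density. We require an integer $b\ge1$ and constants $r,B,\kappa>0$ such that:
\begin{itemize}
\item[(i)] $\operatorname{tr}R(0)\le B$, and $f$ extends analytically to the rectangle $0<\re z<2\pi$, $|\im z|<r$, where
\[
\|f(z)\|\le B\{\min(\re z,2\pi-\re z)\}^{-b};
\]
\item[(ii)] $f(\omega)\succeq\kappa|1-e^{\ii\omega}|^{2b}I$ for $0<\omega<2\pi$.
\end{itemize}
At zero frequency the density may therefore diverge in some directions, vanish in others, and have a jump in phase.

\begin{theorem}\label{P:main}
Suppose (i) and (ii) hold. For all $n\ge n_0(b,r,B,\kappa)$ there is a $(2n,J)$-embedding with
\[
J\le12p\lceil(3b+2)\log n\rceil .
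\]
Its one remaining block may be taken as $C(n)=-\sum_{|\tau|<n}C(\tau)$.
\end{theorem}

The proof, which is constructive, is in Appendix~\ref{A:main}. We set aside the lower bound in (ii), and split the rest of the spectrum smoothly into a narrow band around zero and its complement. The Fourier grid integrates the complement accurately, while a matrix Gaussian quadrature rule on the band supplies the $\theta_j$ and $v_j$. The part set aside is large enough to absorb both quadrature errors.

When $Q$ is singular, the continuous-time noise has a singular spectrum at every frequency, so (ii) might appear to fail. Aliasing supplies the missing directions.

\begin{theorem}\label{P:fgn}
Fix $H_1,\dots,H_p\in(0,1)$. There is an $n_0$, independent of $Q$, such that for every $Q\succeq0$ and $n\ge n_0$ the noise \eqref{eq:f} has a $(2n,J)$-embedding with $J\le12p\lceil5\log n\rceil$.
\end{theorem}

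This is proved in Appendix~\ref{A:fgn}. Proposition~\ref{P:main} also covers vector fractionally integrated ARMA processes, for which
\[
f(\omega)=(1-e^{-\ii\omega})^{-D}G(\omega)(1-e^{\ii\omega})^{-D}.
\]
Here $D$ is diagonal with entries below $1/2$, and $G$ is a rational function of $e^{\ii\omega}$ that is finite and positive definite on the unit circle. Both properties follow directly from this formula.

\section{Method of Simulation}
Given the $\theta_j$ and $v_j$, we find $C(\tau)$ by subtraction in \eqref{eq:hybrid}, and the $\Lambda_k$ from \eqref{eq:lambda} with $M=2n$. We draw independent standard proper complex Gaussian vectors $\xi_k\in\mathbb{C}^p$ and scalars $\zeta_j$, and for $0\le t<n$ we set
\[
X_t=\sqrt2\re\Bigg\{\sum_{k=0}^{M-1}\frac{\Lambda_k^{1/2}\xi_k}{\sqrt M}e^{\ii\omega_kt}+\sum_{j=1}^J\zeta_jv_je^{\ii\theta_jt}\Bigg\}.
\]
This signal is Gaussian, and by Fourier inversion its covariance is exactly \eqref{eq:hybrid}. For fixed $p$, the subtraction, the transforms and the second sum each take $\mathcal{O}(n\log n)$ arithmetic operations. Lengths below $n_0$ can be treated by Cholesky factorization.

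The $\theta_j$ and $v_j$ are computed once for each model and length, from $\mathcal{O}(\log n)$ one-dimensional integrals and a Hermitian eigenvalue problem of order $\mathcal{O}(\log n)$. They need not be exact. Since $C$ is found by subtraction, any values that pass the test \eqref{eq:lambda} give an exact simulation. The proof of Proposition~\ref{P:main} shows that the test is passed when the covariance of the oscillations is accurate to $\mathcal{O}(n^{-2b-2})$.

\section{Smallest Possible Embeddings}
It is natural to ask whether a better choice of padding would remove the need for oscillations. The next result rules this out, as it places no restriction on $C(\tau)$ beyond the observed lags.

\begin{theorem}\label{P:lower}
Let $H\in(0,1)$, and let $Q$ be given by \eqref{eq:rot} with $\varrho=1$. There is a constant $c_H>0$ such that, for all sufficiently large $n$, every $(M,J)$-embedding with $M\ge n$ satisfies
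\[
(J+1)M\ge c_H\,n\log n .
\]
\end{theorem}

The proof is in Appendix~\ref{A:lower}. An invertible real linear transformation of $X_t$ preserves $M$ and $J$. The bound therefore also holds for the improper signals $\alpha Z_t+\beta\bar Z_t$ with $\alpha\beta\neq0$ and $|\alpha|\ne|\beta|$. Taking $M=\mathcal{O}(n)$ shows that the order of $J$ in Proposition~\ref{P:fgn} cannot be reduced. The bound is also attained at the other extreme, $J=0$.

\begin{theorem}\label{P:pure}
Suppose $H_1=\dots=H_p$. For every $Q\succeq0$ and all sufficiently large $n$, the noise \eqref{eq:f} has a valid circulant embedding of size $M=\mathcal{O}(n\log n)$, with constants independent of $Q$.
\end{theorem}

We give the proof in Appendix~\ref{A:pure}. Table~\ref{T:sum} collects the results.

\begin{table}[t]
\centering
\caption{\label{T:sum}Worst-case requirements for exact simulation of multivariate fractional Gaussian noise}
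\begin{tabular}{|l|c|c|}\hline
Method & Size $M$ & Oscillations $J$\\\hline
Standard embedding & fails for large $n$ & $0$\\
Best padding, common $H$ & $\Theta(n\log n)$ & $0$\\
Section~\ref{S:main}, any exponents & $2n$ & $\Theta(\log n)$\\\hline
\end{tabular}
\end{table}

\section{Conclusions}
Circulant embeddings of linear size do not always exist for multivariate fractional Gaussian noise. A logarithmic number of elliptical oscillations restores them for all admissible parameters, and in general no smaller order will do. Multivariate and improper noise can therefore be simulated exactly at the same order of cost as scalar noise.

We have not optimized the constants. Since \eqref{eq:lambda} certifies exactness, an implementation can start with a few oscillations and add more until the test is passed. One question we have not resolved is the smallest size of a purely circulant embedding when the Hurst exponents differ.

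\appendices
\section{Proof of Proposition~\ref{P:fail}}\label{A:fail}
For (a), the odd part of \eqref{eq:cov} cancels in $\Lambda_0$ and the even part telescopes, giving
\[
(\Lambda_0)_{jk}=\tfrac12\rho_{jk}\{(N+1)^s-(N-1)^s\}\sim\rho_{jk}\,sN^{s-1}.
\]
Hence $N^{2-2H_1-2H_2}\det\Lambda_0$ converges to $4H_1H_2-\rho_{12}^2(H_1+H_2)^2$, which is negative. Let $G(s)=\Gamma(s+1)\sin(\pi s/2)/s$. By \eqref{eq:Q}, a real $Q$ is positive definite when
\[
\rho_{12}^2<\frac{4H_1H_2}{(H_1+H_2)^2}\,\frac{G(2H_1)G(2H_2)}{G(H_1+H_2)^2}.
\]
Since $(\log G)''(0)=\pi^2/6-\pi^2/12>0$, the last factor exceeds one for small distinct exponents.

For (b), put $\epsilon=2-2H$ and $\gamma=\varrho\tan(\pi\epsilon/2)$. From \eqref{eq:cov} and \eqref{eq:Q},
\[
a^*R(\tau)a=\rho_{11}\Delta^2\{(1+\ii\gamma\sgn\tau)|\tau|^{2H}\}.
\]
We have $\Delta^2\tau^{2H}\sim2H(2H-1)\tau^{-\epsilon}$ with $0<\epsilon<1$. The Riemann sum $N^{\epsilon-1}a^*\Lambda_{2N-1}a$ therefore converges to a positive multiple of
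\[
\int_0^\pi t^{-\epsilon}(\cos t-\gamma\sin t)\,dt,
\]
which is negative when $\varrho>\varrho_H$.

The inequality $\varrho_H<1$ says that $t^{-\epsilon}\cos(t+\pi\epsilon/2)$ has a negative integral over $(0,\pi)$. Its integral over $(0,\infty)$ is $\re\{\ii\Gamma(1-\epsilon)\}=0$. On rotating the contour to $t=\pi+\ii u$, its integral over $(\pi,\infty)$ becomes
\[
\int_0^\infty\frac{e^{-u}}{|\pi+\ii u|^{\epsilon}}\sin\left[\epsilon\left\{\frac\pi2-\arg(\pi+\ii u)\right\}\right]du>0,
\]
which proves the inequality. The limit of $\varrho_H$ follows from $\int_0^\pi t^{-\epsilon}\cos t\,dt=\epsilon\int_0^\pi t^{-\epsilon-1}\sin t\,dt$.

\section{Proof of Proposition~\ref{P:main}}\label{A:main}
For later use we allow any even $M\ge2n$ with $M=\mathcal{O}(n\log n)$. Put
\[
K=\lceil(3b+2)\log n\rceil,\qquad h=K/n,\qquad\delta=2\pi/M.
\]
We take $n$ so large that $n>b$, $K\ge4$ and $16h<\min(r,1)$. All estimates are uniform in $|\tau|<n$. Let $u(\omega)=\kappa(2-2\cos\omega)^b$ and $f_1=f-uI$, so that $f_1\succeq0$ by (ii).

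\subsection{Splitting the Spectrum}
With $\Phi$ the standard normal distribution function and $\sigma=2\sqrt K/n$, define the entire function
\[
\psi(z)=\Phi\left(\frac{z-5h}{\sigma}\right)\Phi\left(\frac{2\pi-5h-z}{\sigma}\right).
\]
On the real line $0\le\psi\le1$. As $\Phi(-3h/\sigma)\le e^{-9K/8}$, we have $\psi\le e^{-K}$ outside $(2h,2\pi-2h)$, and $1-\psi\le2e^{-K}$ on $[8h,2\pi-8h]$. Integrating the normal density along a horizontal line gives $|\Phi(x+\ii y)|\le e^{y^2/2}\Phi(x)$, and hence
\begin{equation}
|\psi(x+\ii y)|\le e^{y^2/\sigma^2}\psi(x).
\label{eq:psi}
\end{equation}

\subsection{Frequencies Away from Zero}
Since $\delta<h$, we can choose an odd multiple $x_0$ of $\delta/2$ in $[h,2h]$. Let $\gamma_\pm$ be the paths from $x_0$ to $2\pi-x_0$ along the upper and lower halves of the boundary of the rectangle $x_0\le\re z\le2\pi-x_0$, $|\im z|\le2h$. For $G(z)=\psi(z)f_1(z)e^{\ii\tau z}$, the residue theorem gives the classical formula (see \cite{trefethen})
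\begin{multline*}
\delta\sum_{x_0<\omega_k<2\pi-x_0}G(\omega_k)-\int_{x_0}^{2\pi-x_0}G(\omega)\,d\omega\\
=\int_{\gamma_+}\frac{G(z)\,dz}{e^{-\ii Mz}-1}+\int_{\gamma_-}\frac{G(z)\,dz}{e^{\ii Mz}-1}.
\end{multline*}
At $z=x+\ii y$ on these paths the denominators have modulus at least $e^{M|y|}/2$. On the vertical sides this holds because $e^{\ii Mx}=-1$. Also $y^2/\sigma^2\le n|y|/2$ and $|e^{\ii\tau z}|\le e^{n|y|}$. By (i) and \eqref{eq:psi}, the integrands are thus $\mathcal{O}(n^b\psi(x)e^{-n|y|/2})$.

We have $\psi(x)\le e^{-K}$ on the vertical sides and $e^{-n|y|/2}=e^{-K}$ on the horizontal sides. The integral of $G$ over the rest of $(0,2\pi)$ is $\mathcal{O}(e^{-K})$. Consequently
\begin{equation}
\int_0^{2\pi}\psi f_1e^{\ii\tau\omega}d\omega=\sum_{k=0}^{M-1}W_ke^{\ii\tau\omega_k}+\mathcal{O}(n^be^{-K}),
\label{eq:high}
\end{equation}
where $W_k=\delta\psi(\omega_k)f_1(\omega_k)\succeq0$ for $x_0<\omega_k<2\pi-x_0$, and $W_k=0$ otherwise.

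\subsection{Frequencies Near Zero}
The contribution of $(1-\psi)f_1$ over $[8h,2\pi-8h]$ is $\mathcal{O}(e^{-K})$. We regard the remainder of $(1-\psi)f_1\,d\omega$, modulo $2\pi$, as a nonnegative definite matrix measure $\mu$ on $[-8h,8h]$. We apply block Gaussian quadrature \cite{golub} to $\mu$, as follows.

Let $m=12K$, and let $\mathcal{P}$ be the subspace of $L^2(\mu)$ formed by the $\mathbb{C}^p$-valued polynomials of degree below $m$. Its dimension $J$ is at most $pm$. Let $T$ be multiplication by $\omega$ followed by orthogonal projection onto $\mathcal{P}$, and let $S:\mathbb{C}^p\to\mathcal{P}$ send a vector to the corresponding constant function. Then $T$ is Hermitian, $\|T\|\le8h$, and $T^lS=\omega^lS$ for $l<m$. It follows that $S^*T^lS=\int\omega^l\,d\mu$ for $l<2m$.

Let $\theta_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $T$, and put $v_j=S^*e_j$. Then $\sum_j\theta_j^lv_jv_j^*=\int\omega^l\,d\mu$ for $l<2m$. On $[-8h,8h]$, the Taylor polynomial of $e^{\ii\tau\omega}$ of degree $2m-1$ has error at most
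\[
(8K)^{2m}/(2m)!\le(e/3)^{24K}\le e^{-K}.
\]
Therefore
\begin{equation}
\int e^{\ii\tau\omega}d\mu=\sum_{j=1}^Jv_jv_j^*e^{\ii\tau\theta_j}+\mathcal{O}(e^{-K}).
\label{eq:low}
\end{equation}

\subsection{Absorbing the Error}
The trapezoidal rule integrates $u(\omega)e^{\ii\tau\omega}$ exactly, because $|\tau|+b<M$. We add this to \eqref{eq:high} and \eqref{eq:low} and take real parts, obtaining
\[
R(\tau)=\sum_{k=0}^{M-1}V_ke^{\ii\tau\omega_k}+\sum_{j=1}^J\re(v_jv_j^*e^{\ii\tau\theta_j})+E(\tau).
\]
Here $V_k=(W_k+\bar W_{-k})/2+\delta u(\omega_k)I$, with indices modulo $M$. The error is real, with $E(-\tau)=E(\tau)^T$ and $\|E(\tau)\|=\mathcal{O}(n^{-2b-2})$.

We extend $E$ periodically by setting $E(\tau)=0$ for $n\le|\tau|<M/2$ and $E(M/2)=-\sum_{|\tau|<n}E(\tau)$, which is symmetric. Its discrete Fourier transform $\hat E_k$ is Hermitian, with $\hat E_0=0$ and $\|\hat E_k\|=\mathcal{O}(n^{-2b-1})$.

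The sequence $C(\tau)=\sum_kV_ke^{\ii\tau\omega_k}+E(\tau)$ satisfies \eqref{eq:hybrid}, and $\Lambda_k=MV_k+\hat E_k$. Thus $\Lambda_0=MV_0\succeq0$, while for $k\ne0$ and large $n$,
\[
\Lambda_k\succeq\left\{2\pi\kappa(4/M)^{2b}-\mathcal{O}(n^{-2b-1})\right\}I\succeq0 .
\]
Finally $V_0=0$, so $\Lambda_0=0$. When $M=2n$ this is the stated formula for $C(n)$.

\section{Proof of Proposition~\ref{P:fgn}}\label{A:fgn}
We first normalize $Q$, which we may assume is nonzero. Let $P_{jk}$ be one if $H_j=H_k$ and zero otherwise, and let $\circ$ denote the entrywise product. Factor $P\circ\re Q=FF^T$, where $F$ is real, has full column rank, and is block diagonal over the groups of equal exponents.

A real vector $x$ supported on one group, with $F^Tx=0$, has $x^TQx=0$ and hence $Qx=0$. Therefore $Q=FQ'F^T$ for some $Q'\succeq0$, and $X_t$ is distributed as $F$ times a fractional Gaussian noise with matrix $Q'$. Embeddings are preserved under multiplication by $F$. We may thus assume that $P\circ\re Q=I$, which gives $\|Q\|\le p$.

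The series \eqref{eq:f} converges to an analytic function for $0<\re z<2\pi$. For $|\im z|<1$ its $(j,k)$ entry is bounded by a constant times $1+|z|^{1-s}+|2\pi-z|^{1-s}$, where $s<2$. Hence (i) holds with $b=r=1$.

Let $\nu_1,\dots,\nu_q$ be the distinct exponents, and put $\xi_l=\omega+2\pi l$. The matrix $(\xi_l^{-\nu_j-1/2})_{j,l=1}^q$ is nonsingular, because a nontrivial combination of $q$ distinct powers has at most $q-1$ positive zeros. By compactness, the product of this matrix with its transpose is at least $\kappa_0I$ for all $\omega\in[0,2\pi]$, where $\kappa_0>0$.

It follows that the $p\times p$ matrix $U_{jk}=\sum_{l=1}^q\xi_l^{-H_j-H_k-1}$ satisfies $U\succeq\kappa_0P$. By the Schur product theorem,
\[
\sum_{l=1}^qg(\omega+2\pi l)=U\circ Q\succeq\kappa_0P\circ Q .
\]
In the same way, the conjugate terms in \eqref{eq:f} with $1\le l\le q$ sum to at least $\kappa_0P\circ\bar Q$. The two bounds add to $2\kappa_0I$. Hence (ii) holds with $b=1$ and $\kappa=2\kappa_0$, using only terms with $l\ge1$. None of the constants depends on $Q$, and Proposition~\ref{P:main} applies.

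\section{Proof of Proposition~\ref{P:lower}}\label{A:lower}
Put $\beta=1-2H\in(-1,1)$. We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds with constants depending only on $H$. Since $a^*Qa=1$ and $a^*\bar Qa=0$, the periodic spectral density $f_Z=a^*fa$ satisfies
\[
f_Z(\omega)\asymp\omega^\beta\ \text{on }(0,\pi],\qquad f_Z(\omega)\lesssim\omega^2\ \text{on }[-\tfrac{3\pi}2,0).
\]
An $(M,J)$-embedding gives a nonnegative measure $\nu$, supported on the $\omega_k$ and the $\pm\theta_j$, that agrees with $f_Z\,d\omega$ on trigonometric polynomials of degree below $n$. We locate atoms of $\nu$ using test polynomials, as in the Chebyshev--Markov--Stieltjes inequalities \cite{szego}.

\subsection{Test Polynomials}
Let $N=\lfloor n/4\rfloor$, $L=(\log N)/10$ and $\alpha=L/N$, and define
\[
y(\omega)=\frac{2\{\cos\alpha-\cos(\omega+\alpha)\}}{1+\cos\alpha}.
\]
This function is symmetric about $-\alpha$, and increases from $0$ to $2$ on $[0,\pi-\alpha]$. On $[-2\alpha,0]$ it lies between $-2\tan^2(\alpha/2)$ and $0$. Writing a difference of cosines as a product shows that
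\begin{equation}
\alpha|\omega-\omega'|\lesssim|y(\omega)-y(\omega')|
\label{eq:slope}
\end{equation}
for $\omega'\in[0,\alpha]$ and $\omega\in[0,\pi-\alpha]$. The two sides are comparable when also $\omega\le\alpha$.

Fix a small constant $c_1$. For $1\le j\le c_1L$ put
\[
\phi_j=\frac{(j-\frac12)\pi}{N},\quad y_j=1-\cos\phi_j,\quad\ell_j=\frac{\sin\phi_j}{N}.
\]
Then $y_j\asymp j^2/N^2$ and $\ell_j\asymp j/N^2$. As $y(\alpha)\asymp\alpha^2$, we have $y_j=y(x_j)$ for some $x_j\in(0,\alpha]$. With $\lambda_j=\ell_j/\alpha$,
\begin{equation}
(NL)^{-1}\lesssim\lambda_j\lesssim x_j\le\alpha .
\label{eq:scales}
\end{equation}
Let $T_N$ be the Chebyshev polynomial of degree $N$, which vanishes at $1-y_j$. For a constant $A\ge2$, define the polynomials
\begin{align*}
k_j(y)&=\ell_jT_N(1-y)/(y-y_j),\\
P_j(y)&=\{(y-y_j)^2-A^2\ell_j^2\}\,k_j(y)^4 .
\end{align*}
Then $P_j(y(\omega))$ is a trigonometric polynomial of degree $4N-2<n$. It is negative only where $|y-y_j|<A\ell_j$.

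\subsection{Sign of the Integral}
For $y\in[0,2]$ we have $P_j\le\ell_j^4/(y-y_j)^2$, and $P_j\le0$ if $|y-y_j|\le\ell_j$. By \eqref{eq:slope}, uniformly in $A$,
\begin{equation}
P_j(y(\omega))\lesssim\ell_j^2\left(1+|\omega-x_j|/\lambda_j\right)^{-2}
\label{eq:Pbound}
\end{equation}
on $[0,\pi-\alpha]$. The integral of this bound against $\omega^\beta$ is $\lesssim\ell_j^2\lambda_jx_j^\beta$. Indeed, for $\omega\ge x_j/2$ we have $\omega^\beta\lesssim x_j^\beta(1+|\omega-x_j|/\lambda_j)^{|\beta|}$, while $\omega<x_j/2$ contributes $\lesssim\ell_j^2\lambda_j^2x_j^{\beta-1}$.

Now let $y=1-\cos\phi$ with $0\le\phi_j-\phi\le1/N$. Then $|y-y_j|\le N(\phi_j-\phi)\ell_j$ and $|T_N(1-y)|=\sin\{N(\phi_j-\phi)\}$. Hence $|k_j|\ge\sin1$, and
\[
P_j\le-(A^2-1)\ell_j^2\sin^41 .
\]
The corresponding frequencies fill an interval of length $\asymp\lambda_j$ on which $\omega\asymp x_j$. We can therefore fix $A$, depending only on $H$, so that
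\begin{equation}
\int_0^{\pi-\alpha}P_j(y(\omega))f_Z(\omega)\,d\omega\le-\ell_j^2\lambda_jx_j^\beta .
\label{eq:neg}
\end{equation}

On $[-2\alpha,0]$ we can write $1-y=\cosh t$ with $0\le t\le2\alpha$, so that $T_N(1-y)^4\le e^{8L}=N^{4/5}$. As also $\ell_j\lesssim y_j\le|y-y_j|$, this interval contributes $\lesssim\ell_j^2\alpha^3N^{4/5}$. By symmetry and \eqref{eq:Pbound}, the interval $[-\pi-\alpha,-2\alpha]$ contributes $\lesssim\ell_j^2(\alpha^2\lambda_j+\lambda_j^2)$.

By \eqref{eq:scales}, both contributions are $o(\ell_j^2\lambda_j^{1+|\beta|})$, uniformly in $j$, and $\lambda_j^{|\beta|}\lesssim x_j^\beta$. Thus \eqref{eq:neg} dominates for large $n$, and the integral over a full period is negative. It follows that $\nu$ has an atom at which $|y-y_j|<A\ell_j$.

\subsection{Counting Atoms}
For $j'<j$ we have $y_j-y_{j'}\asymp(j-j')j/N^2$. If $j$ is restricted to multiples of a large constant integer $D$, the intervals $|y-y_j|<A\ell_j$ are therefore disjoint and lie in $y>0$.

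Let $0<m\le c_1L$. The indices $j\le m$ give at least $m/D-1$ distinct atoms, all with $0<y\lesssim m^2/N^2$. By \eqref{eq:slope} and symmetry, these lie in two frequency intervals of length $\lesssim m^2/(NL)$. Counting the available frequencies gives
\[
\frac mD-1\le2J+2+c_2\frac{Mm^2}{NL}
\]
for a constant $c_2$. We take $m=c_3NL/M$ with $c_3=\min\{c_1,(2c_2D)^{-1}\}$, which is permitted since $M\ge N$. Then $2J+3\ge c_3NL/(2DM)$, and the result follows.

\section{Proof of Proposition~\ref{P:pure}}\label{A:pure}
We need a nonnegative quadrature rule on equally spaced points, of the kind studied in \cite{wilson}. We use the weighted Markov inequality \cite{mastroianni}: for $\beta>-1$ there is a constant $c_\beta$ such that every polynomial $P$ of degree at most $m$ satisfies, for all $d>0$,
\[
\int_0^d|P'(\omega)|\,\omega^\beta d\omega\le\frac{c_\beta m^2}{d}\int_0^d|P(\omega)|\,\omega^\beta d\omega .
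\]
Suppose that $c_\beta m^2\delta/d\le\log(3/2)$, and that $P$ is real and nonnegative at the multiples of $\delta$ in $[0,d]$. Each $\omega\in[0,d]$ is within $\delta$ of such a point. Taylor expansion about $\omega$ bounds the negative part of $P(\omega)$ by $\sum_{l\ge1}\delta^l|P^{(l)}(\omega)|/l!$.

Iterating the Markov inequality, the weighted integral of this bound is at most half that of $|P|$. Hence $\int_0^dP\omega^\beta d\omega\ge0$. By Farkas' lemma, there are nonnegative weights on these grid points that integrate every polynomial of degree at most $m$ exactly against $\omega^\beta$.

We normalize $Q$ as in Appendix~\ref{A:fgn}, and follow Appendix~\ref{A:main} with $b=1$. Let $H$ be the common exponent. To the right of zero,
\[
f_1(\omega)=\omega^{1-2H}F_1(\omega)+F_2(\omega),
\]
where $F_1(\omega)=4\omega^{-2}\sin^2(\omega/2)Q$. Both $F_1$ and $F_2$ are analytic and bounded for $|z|\le1$. Both are nonnegative definite on $[0,1]$, since the lower bound (ii) used only terms with $l\ge1$.

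By \eqref{eq:psi}, the functions $(1-\psi(z))F_i(z)e^{\ii\tau z}$ are $\mathcal{O}(e^{80K})$ for $|z|\le16h$. By Cauchy's estimate, their Taylor polynomials of degree $m=120K$ have error $\mathcal{O}(e^{80K}2^{-m})=\mathcal{O}(e^{-K})$ on $[0,8h]$.

We apply the quadrature rule with $d=8h$, once with $\beta=1-2H$ and once with $\beta=0$. Its condition on $\delta$ holds when $M$ is a sufficiently large constant even multiple of $nK$. The interval $[2\pi-8h,2\pi]$ is treated in the same way.

This replaces \eqref{eq:low} by a sum over the $\omega_k$, with nonnegative definite weights and error $\mathcal{O}(e^{-K})$. We add these weights to the $W_k$. The last step of Appendix~\ref{A:main} then gives $\Lambda_k\succeq0$ for every $k$, with $J=0$ and $M=\mathcal{O}(n\log n)$.

\end{document}
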